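\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corollary}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{bmrk}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\gL}{\mathfrak{g}}
\newcommand{\kL}{\mathfrak{k}}
\newcommand{\aL}{\mathfrak{a}}
\newcommand{\pL}{\mathfrak{p}}
\newcommand{\bL}{\mathfrak{b}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\dist}{\operatorname{dist}}
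\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bs}{\backslash}

\begin{document}

\title[The asymptotics of the analytic torsion]
{An elementary proof of the asymptotics of the analytic torsion for compact
hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{analytic torsion, hyperbolic manifolds}
\subjclass{Primary: 58J52}

\begin{abstract}
We give a short proof of the theorem of M\"uller and Pfaff on the growth of the
analytic torsion of a compact hyperbolic manifold along a ray of
representations. The main term is computed from traces on spaces of
polynomials, using only finite-dimensional representation theory.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge1$, put $d=2n+1$, and write hyperbolic $d$-space as
$\widetilde X=G/K$, where $G=\Spin(d,1)$ and $K=\Spin(d)$. Throughout,
$X=\Gamma\bs\widetilde X$ is the quotient by a torsion free cocompact lattice
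$\Gamma\subset G$. Given a tuple $\tau$ of integers
$\tau_1\ge\dots\ge\tau_{n+1}\ge0$ and an integer $m\ge1$, denote by
$(\tau(m),V_m)$ the irreducible representation of $G$ whose highest weight is
$(\tau_1+m,\dots,\tau_{n+1}+m)$. Its restriction to $\Gamma$ defines a flat
bundle on $X$, which we give the admissible metric of \cite[Lemma 3.1]{MM}.
Write $\Delta_p$ for the Hodge Laplacian on $p$-forms with values in this
bundle and $\zeta_p(s)$ for its spectral zeta function. The analytic torsion of
Ray and Singer \cite{RS} is given by
\[
\log T_X(\tau(m))=\frac12\sum_{p=0}^d(-1)^pp\,\zeta_p'(0).
\]
Our aim is a simpler proof of the following result of M\"uller and Pfaff
\cite[Theorem 1.1]{MP1}.

\begin{theo}\label{main}
There is a polynomial $P_\tau$ of degree $n(n+1)/2+1$, determined by $n$ and
$\tau$ alone, and a constant $c>0$ such that
\[
\log T_X(\tau(m))=\vol(X)P_\tau(m)+O(e^{-cm}),\qquad m\to\infty.
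\]
\end{theo}

To describe the polynomial, put $\rho=(\rho_0,\dots,\rho_n)=(n,n-1,\dots,0)$ and
\[
\lambda=(\lambda_0,\dots,\lambda_n),\quad \lambda_k=m+\tau_{k+1}+\rho_k,\qquad
D(\xi)=\prod_{0\le i<j\le n}\frac{\xi_i^2-\xi_j^2}{\rho_i^2-\rho_j^2}.
\]
Let $D_k(z)$ be the even polynomial obtained from $D(\lambda)$ on replacing
$\lambda_k$ by $z$, and let $\omega=2\pi^{n+1}/n!$ be the volume of the unit
sphere $S^d$. We shall find
\begin{equation}\label{poly}
P_\tau(m)=\frac{(-1)^n\pi}{\omega}\sum_{k=0}^n\int_0^{\lambda_k}D_k(z)\,dz.
\end{equation}

The theorem is deduced from two propositions. The first is an exact identity.
Let $\ell$ be the length of a shortest closed geodesic in $X$, and let $\cP$ be
the space of entire functions
\begin{equation}\label{test}
f(a)=\int_\R g(u)\cos(u\sqrt a)\,du,\qquad g\in C_c^\infty(-\ell,\ell)
\text{ even}.
\end{equation}

\begin{prop}\label{exact}
For all $m$ and all $f\in\cP$,
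\[
\sum_{p=0}^d(-1)^pp\Tr f(\Delta_p)=I(f),\quad\text{where}\quad
I(f):=\frac{(-1)^{n+1}\vol(X)}{\omega}\sum_{k=0}^n
\int_\R D_k(ir)f(\lambda_k^2+r^2)\,dr.
\]
\end{prop}

The second is a rough estimate of the spectrum.

\begin{prop}\label{gap}
Put $N=\dim G$. There is $C>0$ such that for all large $m$ and all $p$,
\[
\Delta_p\ge m^2/2,\qquad \Tr\Delta_p^{-N}\le C\dim\tau(m).
\]
\end{prop}

The argument also identifies the leading term.

\begin{corollary}\label{leading}
As $m\to\infty$,
\[
\log T_X(\tau(m))=\frac{(-1)^n\pi}{\omega}\vol(X)\,m\dim\tau(m)
+O\bigl(m^{n(n+1)/2}\bigr).
\]
\end{corollary}

For $n=1$ the growth of the torsion was discovered by M\"uller \cite{Mu}, who
used the Ruelle zeta function. The proof in \cite{MP1} writes the heat traces
as sums over $\Gamma$ and bounds the terms $\gamma\ne1$ by heat kernel
domination. It evaluates the term $\gamma=1$ by means of Harish-Chandra's
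Plancherel theorem on the Schwartz space of $G$, the characters of the
principal series, and Kostant's theorem on Lie algebra cohomology. The
extensions to locally symmetric spaces \cite{MP2} and to hyperbolic orbifolds
\cite{Fe} follow this scheme. Bismut, Ma and Zhang \cite{BMZ} treat far more
general sequences of flat bundles with Toeplitz operators, and Liu \cite{Li}
obtains full expansions from Bismut's formula for orbital integrals. In every
proof known to us, the polynomial comes from the Plancherel theorem for $G$ or
from Bismut's formula.

Our method needs none of these results. If $U$ is a finite-dimensional
representation of $G$, the sections of the associated homogeneous bundle form
the space $C^\infty(\widetilde X)\otimes U$. For $f\in\cP$ the kernel of
$f(\text{Laplacian})$ is supported within distance $\ell$ of the diagonal, so
this operator can be applied to \emph{polynomial} sections. These split into
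finite-dimensional representations of $G$, on which the trace is read off from
Weyl's formulas. By the Weierstrass approximation theorem, these traces
determine the trace of the kernel on the diagonal. This gives Proposition
\ref{exact}. Apart from textbook analysis, we quote only Weyl's formulas,
Kuga's formula and finite propagation speed, all stated in section
\ref{prelim}. We also dispense with branching rules, vanishing theorems, the
metric independence of the torsion, and heat kernel estimates on
$\widetilde X$.

Several ideas are borrowed. Cutting off a function of the Laplacian by means of
the wave equation is the technique of Cheeger, Gromov and Taylor \cite{CGT}.
Taking the partial trace over a finite-dimensional tensor factor is modelled on
work of Kostant \cite{Ko} and Bernstein \cite{Be} on the center of the
enveloping algebra. Lemma \ref{abel} is a form of the classical inversion of
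the Abel transform, and the link between Plancherel densities and the compact
dual is well known \cite{BO,OP}. From \cite{MP1} we keep the comparison of
Casimir eigenvalues behind the spectral gap, the splitting at time $1/m$, the
Mellin transform (which goes back to Fried \cite{Fr}), and the use of Lagrange
interpolation for the degree. All of these steps are proved below. What we have
not seen elsewhere is the derivation of Proposition \ref{exact} from polynomial
sections.

Section \ref{prelim} contains the notation and the quoted facts. The trace for
a representation $U$ of $G$ is computed in section \ref{laplace}. Section
\ref{torsion} specializes it to differential forms and evaluates the main term.
The estimates and the proof of Theorem \ref{main} are in section \ref{proofs}.

\section{Preliminaries}\label{prelim}

\subsection{}
Let $\gL=\mathfrak{so}(d,1)=\kL\oplus\pL$, with the invariant form
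$\frac12\tr(YY')$, which gives $\widetilde X$ curvature $-1$. Take a Cartan
subalgebra $\aL\oplus\bL$ of $\gL$, where $\aL\subset\pL$ is a line and $\bL$
is a Cartan subalgebra of $\kL$. In the standard basis $e_0,\dots,e_n$ the
positive roots are $e_i\pm e_j$, $i<j$, and their half-sum is $\rho$. We write
$\xi=(\xi_0,\xi')\in\C\times\C^n$, so that $\xi'$ is the restriction of $\xi$
to $\bL$, and we put $\xi\cdot\xi=\sum\xi_j^2$.

The Weyl group $W$ consists of the permutations of the coordinates combined
with an even number of sign changes. Let $\epsilon$ be its sign character. The
group $W$ is transitive on the vectors $\pm e_k$, and the stabilizer $W'$ of
$e_0$ is the analogous group for $\C^n$. With $c_j=e^{e_j}+e^{-e_j}$, the Weyl
denominators are
\[
\delta=\sum_{w\in W}\epsilon(w)e^{w\rho}=\prod_{0\le i<j\le n}(c_i-c_j),\qquad
\delta'=\sum_{w\in W'}\epsilon(w)e^{w\rho'}=\prod_{1\le i<j\le n}(c_i-c_j).
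\]
Let $\Omega$ be the Casimir element. If $V$ is irreducible of highest weight
$\xi-\rho$, then \cite[\S\S22--24]{Hu}
\begin{equation}\label{weyl}
\delta\ch V=\sum_{w\in W}\epsilon(w)e^{w\xi},\qquad \dim V=D(\xi),\qquad
\Omega|_V=\xi\cdot\xi-\rho\cdot\rho.
\end{equation}
For $V=V_m$ we have $\xi=\lambda$.

For a finite sum $\chi=\sum\chi_\mu e^\mu$ and a function $\Psi$, put
$\langle\chi,\Psi\rangle=\sum\chi_\mu\Psi(\mu)$. Call $\Psi$ alternating if
$\Psi(w\xi)=\epsilon(w)\Psi(\xi)$; an example is $D$. If $\chi$ is
$W$-invariant and $\Psi$ is alternating, then
\begin{equation}\label{alt}
\Bigl\langle\chi\sum_{w\in W}\epsilon(w)e^{w\xi},\Psi\Bigr\rangle
=|W|\,\langle\chi e^\xi,\Psi\rangle,
\end{equation}
because all $w$ contribute equally. The same holds for $W'$.

\subsection{}
Realize $\widetilde X$ as a sheet of the hyperboloid in $\R^{d,1}$. For
$l\ge0$, let $\cH_l\subset C^\infty(\widetilde X)$ consist of the restrictions
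of the homogeneous polynomials of degree $l$ that are harmonic for the Lorentz
metric. This is the irreducible representation of highest weight $le_0$, and it
contains the $l$-th power of every isotropic linear form. By \eqref{weyl},
\begin{equation}\label{dimH}
\dim\cH_l=q(l+n),\qquad q(z)=\frac{2}{(2n)!}\prod_{j=0}^{n-1}(z^2-j^2).
\end{equation}
The next lemma is a form of the Brauer--Klimyk rule.

\begin{lem}\label{brauer}
Let $U$ be a finite-dimensional representation of $G$, let $\varphi$ be any
function on $\C$, and put
$\Psi(\xi)=D(\xi)\varphi(\xi\cdot\xi-\rho\cdot\rho)$. Then
\[
\Tr\bigl(\varphi(\Omega)\,|\,\cH_l\otimes U\bigr)
=\sum_\mu\Psi(l+n+\mu_0,\rho'+\mu'),
\]
where $\mu$ runs over the weights of $U$, with multiplicity.
\end{lem}

\begin{proof}
By \eqref{weyl} and \eqref{alt}, the identity
$\Tr(\varphi(\Omega)|V)=|W|^{-1}\langle\delta\ch V,\Psi\rangle$ holds for
irreducible $V$, and hence for all $V$. For $V=\cH_l\otimes U$ we have
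$\delta\ch V=\ch U\sum_w\epsilon(w)e^{w(le_0+\rho)}$. Now apply \eqref{alt}
again.
\end{proof}

\subsection{}
A finite-dimensional unitary $K$-module $U$ defines a bundle $G\times_KU$ on
$\widetilde X$ and a quotient bundle on $X$. Their sections are the
$K$-equivariant $U$-valued functions on $G$ and on $\Gamma\bs G$. On both we
consider the operator
\[
A_U=\lambda\cdot\lambda-\rho\cdot\rho-\Omega .
\]
Choose orthonormal bases $Y_i$ of $\pL$ and $Z_j$ of $\kL$, the latter for the
negative of our form, and put $S=-\sum Y_i^2$ and $\Omega_K=-\sum Z_j^2$. Then
\begin{equation}\label{bochner}
A_U=S-\Omega_K+\lambda\cdot\lambda-\rho\cdot\rho.
\end{equation}
Here $S=\nabla^*\nabla$ for the canonical connection, and $\Omega_K$ acts
fibrewise as the Casimir operator of the $K$-module $U$. Kuga's formula
\cite[(6.9)]{MM} says that
\begin{equation}\label{kuga}
\Delta_p=A_{U_p},\qquad U_p=\Lambda^p\pL^*\otimes V_m.
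\end{equation}

\subsection{}\label{wave}
We use finite propagation speed in the following form \cite{Ch,CGT}. For every
smooth section $\phi$ on $\widetilde X$, the problem
\[
(\partial_u^2+A_U)\phi_u=0,\qquad \phi_0=\phi,\qquad
\partial_u\phi_u|_{u=0}=0
\]
has a unique smooth solution, and $\phi_u(x)$ depends only on the values of
$\phi$ within distance $|u|$ of $x$. For $f\in\cP$ as in \eqref{test}, put
$F\phi=\int g(u)\phi_u\,du$. On compactly supported sections $F$ is the
operator $f(A_U)$ of the spectral theorem. It has a smooth kernel $F(x,y)$,
which vanishes for $\dist(x,y)\ge\ell$.

By uniqueness, $F$ commutes with $G$, and
\begin{equation}\label{eigen}
A_U\phi=a\phi\quad\Longrightarrow\quad F\phi=f(a)\phi,
\end{equation}
since in this case $\phi_u=\cos(u\sqrt a)\phi$. No growth condition on $\phi$
is required.

\section{Laplace operators on homogeneous bundles}\label{laplace}

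We say that an entire function $\Phi$ is of Paley--Wiener type if there is $R$
such that $|\Phi(z)|\le C_j(1+|z|)^{-j}e^{R|\Re z|}$ for every $j$. By the
Paley--Wiener theorem, such a function has the form
$\Phi(z)=\int\beta(u)e^{zu}du$ with $\beta\in C_c^\infty(\R)$. We first show
that a scalar kernel on the diagonal can be recovered from its traces on the
spaces $\cH_l$.

\begin{lem}\label{abel}
Let $\kappa\in C_c^\infty[1,\infty)$ and let $Q$ be the integral operator on
$\widetilde X$ with kernel $\kappa(\cosh\dist(x,y))$. Suppose that, for all
$l\ge0$, $Q$ preserves $\cH_l$ and $\Tr(Q|\cH_l)=\Phi(l+n)$, where $\Phi$ is of
Paley--Wiener type. Then
\[
\kappa(1)=\frac{(-1)^n}{2\omega}\int_\R\Phi(ir)\,dr.
\]
\end{lem}

\begin{proof}
Parametrize the upper half-space model by $y=(e^{-u/2}v,e^{-u})$, with
$v\in\R^{2n}$ and $u\in\R$, and let $o=(0,1)$. Then
\[
\cosh\dist(o,y)=\cosh u+|v|^2/2,\qquad d\vol=e^{nu}\,dv\,du.
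\]
The reciprocal height $e^u$ is an isotropic linear form on the hyperboloid, so
$e^{lu}\in\cH_l$. By Schur's lemma $Q$ is a scalar on $\cH_l$. Evaluating
$Q(e^{lu})$ at $o$ shows that this scalar is $\int B(\cosh u)e^{(l+n)u}du$,
where
\[
B(b)=\int_{\R^{2n}}\kappa(b+|v|^2/2)\,dv
=\frac{(2\pi)^n}{(n-1)!}\int_0^\infty\kappa(b+r)r^{n-1}dr.
\]
In particular $B^{(n)}=(-2\pi)^n\kappa$. By \eqref{dimH} and integration by
parts,
\[
\Tr(Q|\cH_l)=\int_\R\alpha(u)e^{(l+n)u}du,\qquad
\alpha(u):=q(\partial_u)\bigl[B(\cosh u)\bigr].
\]
Write $\Phi(z)=\int\beta(u)e^{zu}du$. The compactly supported function
$(\alpha-\beta)e^{nu}$ is orthogonal to every polynomial in $e^u$, so it
vanishes by the Weierstrass theorem. Fourier inversion now gives
$\alpha(0)=\beta(0)=\frac1{2\pi}\int\Phi(ir)\,dr$.

It remains to compute $\alpha(0)$. The operator $q(\partial_u)$ has order $2n$
and annihilates $\cosh ju$ for $0\le j<n$, hence all polynomials in $\cosh u$
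of degree less than $n$. By Taylor's formula for $B$ at $1$, the function
$B(\cosh u)$ is such a polynomial plus $B^{(n)}(1)(u^2/2)^n/n!+O(u^{2n+2})$.
Therefore
\[
\alpha(0)=\frac{2B^{(n)}(1)}{2^nn!}=\frac{(-1)^n\omega}{\pi}\kappa(1).\qedhere
\]
\end{proof}

Now fix $f\in\cP$ and put
\begin{equation}\label{psi}
\Psi(\xi)=D(\xi)f(\lambda\cdot\lambda-\xi\cdot\xi),\qquad
\psi(\xi')=\int_\R\Psi(ir,\xi')\,dr\quad(\xi'\in\R^n).
\end{equation}
Integrating by parts in \eqref{test} gives
$|f(a)|\le C_j(1+|a|)^{-j}e^{\ell|\Im\sqrt a|}$ for every $j$. From
$2(\Im\sqrt a)^2=|a|-\Re a$ we get $|\Im\sqrt{b-z^2}|\le|\Re z|+|b|^{1/2}$ for
real $b$. So $z\mapsto\Psi(z,\xi')$ is of Paley--Wiener type for each
$\xi'\in\R^n$, and in particular $\psi$ is well defined. We write $\ch_KU$ for
the character of a $K$-module $U$ on $\bL$.

\begin{prop}\label{traceU}
If the $K$-module $U$ is the restriction of a finite-dimensional
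representation of $G$, then on $X$
\begin{equation}\label{trU}
\Tr f(A_U)=\frac{(-1)^n\vol(X)}{2\omega}\,
\bigl\langle e^{\rho'}\ch_KU,\psi\bigr\rangle.
\end{equation}
\end{prop}

\begin{proof}
The map $[h,v]\mapsto(hK,hv)$ trivializes $G\times_KU$. It identifies the
sections, as a $G$-module, with the tensor product
$C^\infty(\widetilde X)\otimes U$. Since $\Omega$ acts on functions on $G$ in
the same way from the left as from the right, the operator $\Omega$ in $A_U$
becomes the Casimir operator of this tensor product.

The kernel $F(x,y)\in\End(U)$ of \ref{wave} satisfies
$F(hx,hy)=hF(x,y)h^{-1}$ for $h\in G$. Its trace is thus a smooth invariant
function of the pair $(x,y)$, so that
\[
\tr F(x,y)=\kappa(\cosh\dist(x,y)),\qquad\kappa\in C_c^\infty[1,\infty).
\]
Applying \eqref{eigen} to the lifts of the eigensections on $X$, we see that
$f(A_U)$ on $X$ has the kernel $\sum_{\gamma\in\Gamma}F(x,\gamma y)\gamma$. For
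$\gamma\ne1$ we have $\dist(x,\gamma x)\ge\ell$. Hence
\begin{equation}\label{local}
\Tr f(A_U)=\vol(X)\kappa(1).
\end{equation}

The finite-dimensional space $\cH_l\otimes U$ is spanned by eigensections of
$A_U$. By \eqref{eigen}, $F$ preserves it and acts on it as
$f(\lambda\cdot\lambda-\rho\cdot\rho-\Omega)$. Choose a basis of $U$ and view
$F$ as a matrix of scalar operators. Each entry preserves $\cH_l$, and the sum
of the diagonal entries is the operator $Q$ with kernel $\tr F(x,y)$. So Lemma
\ref{brauer} gives
\[
\Tr(Q|\cH_l)=\Tr(F|\cH_l\otimes U)=\Phi(l+n),\qquad
\Phi(z):=\sum_\mu\Psi(z+\mu_0,\rho'+\mu'),
\]
with $\mu$ running over the weights of $U$. The function $\Phi$ is of
Paley--Wiener type, and Lemma \ref{abel} applies. Moving the line of
integration in each summand by $\mu_0$, we obtain
\[
\kappa(1)=\frac{(-1)^n}{2\omega}\int_\R\Phi(ir)\,dr
=\frac{(-1)^n}{2\omega}\sum_\mu\psi(\rho'+\mu').
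\]
Together with \eqref{local}, this is \eqref{trU}.
\end{proof}

\section{The analytic torsion}\label{torsion}

We first pass from representations of $G$ to differential forms.

\begin{proof}[Proof of Proposition \ref{exact}]
The standard representation $\C^{d+1}$ of $G$ restricts to $K$ as
$\pL_\C^*\oplus\C$. Hence $\Lambda^p\C^{d+1}\otimes V_m$ restricts to
$U_p\oplus U_{p-1}$, where $U_{-1}=0$. Both sides of \eqref{trU} are additive
in the $K$-module $U$, so by induction on $p$ the formula holds for every
$U_p$. In view of \eqref{kuga},
\begin{equation}\label{sum}
\sum_p(-1)^pp\Tr f(\Delta_p)=\frac{(-1)^n\vol(X)}{2\omega}
\langle e^{\rho'}\chi,\psi\rangle,\qquad \chi:=\sum_p(-1)^pp\ch_KU_p.
\end{equation}
The weights of $\pL^*_\C$ are $0,\pm e_1,\dots,\pm e_n$, so
\[
\sum_p(-t)^p\ch_K\Lambda^p\pL^*_\C=(1-t)\prod_{j=1}^n(1-tc_j+t^2).
\]
Differentiating at $t=1$ gives $\chi=-\ch_KV_m\prod_{j=1}^n(2-c_j)$. On $\bL$
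we have $c_0=2$, so $\delta$ restricts to $\delta'\prod_{j=1}^n(2-c_j)$. By
\eqref{weyl}, then,
\[
\delta'\chi=-\sum_{w\in W}\epsilon(w)e^{(w\lambda)'}.
\]
As $\chi$ is invariant and $\psi$ is alternating under $W'$, \eqref{alt} yields
\begin{equation}\label{sumW}
\langle e^{\rho'}\chi,\psi\rangle
=-\frac1{|W'|}\sum_{w\in W}\epsilon(w)\psi\bigl((w\lambda)'\bigr).
\end{equation}
For each $k$ there are $2|W'|$ elements $w$ with $w^{-1}e_0=\pm e_k$. For such
a $w$, the vector $w^{-1}(ir,(w\lambda)')$ is $\lambda$ with $\lambda_k$
replaced by $\pm ir$. Since $\Psi$ is alternating,
\[
\epsilon(w)\Psi\bigl(ir,(w\lambda)'\bigr)=D_k(ir)f(\lambda_k^2+r^2).
\]
Thus \eqref{sumW} equals $-2\sum_k\int D_k(ir)f(\lambda_k^2+r^2)\,dr$, and the
claim follows from \eqref{sum}.
\end{proof}

The expression $I(f)$ also makes sense for $f_t(a)=e^{-ta}$, $t>0$. Its Mellin
transform produces the polynomial \eqref{poly}.

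\begin{lem}\label{mellin}
The function $\mathcal M(s)=\int_0^\infty t^{s-1}I(f_t)\,dt$, $\Re s>d/2$,
continues meromorphically to $\C$. It is regular at $0$, and
$\mathcal M(0)=2\vol(X)P_\tau(m)$.
\end{lem}

\begin{proof}
For $b>0$ and $0\le j\le n$,
\[
\int_0^\infty t^{s-1}\int_\R(ir)^{2j}e^{-t(b^2+r^2)}dr\,dt
=(-1)^j\Gamma(j+\tfrac12)\Gamma(s-j-\tfrac12)\,b^{2j+1-2s}.
\]
By the reflection formula, the right side at $s=0$ equals
$-2\pi b^{2j+1}/(2j+1)=-2\pi\int_0^bz^{2j}dz$. Apply this with $b=\lambda_k$ to
each monomial of $D_k$ and sum over $k$.
\end{proof}

\section{Proof of the main results}\label{proofs}

In this section $m$ is large, and all constants are independent of $m$ and $t$.

\begin{proof}[Proof of Proposition \ref{gap}]
The weights of $V_m$ lie in the convex hull of the $W$-orbit of the highest
weight, so their coordinates are at most $m+\tau_1$ in absolute value. A weight
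$\mu'$ of $U_p$ therefore has $n$ coordinates, each at most $m+\tau_1+1$ in
absolute value. On a $K$-type of highest weight $\mu'$ the operator $\Omega_K$
is $\mu'\cdot(\mu'+2\rho_K)$, where $\rho_K$ is the half-sum of the positive
roots of $K$. Hence on $U_p$
\[
0\le\Omega_K\le nm^2+O(m),\qquad\text{whereas}\qquad
\lambda\cdot\lambda-\rho\cdot\rho=(n+1)m^2+O(m).
\]
For large $m$, \eqref{bochner} and \eqref{kuga} give
\[
\Delta_p\ \ge\ S+\frac{m^2}2\ \ge\ \frac{1+S+\Omega_K}{2n+2}.
\]
Since $S\ge0$, this proves the first claim. Next, $L=1+S+\Omega_K$ is a fixed
positive elliptic operator of order two on the compact $N$-dimensional manifold
$\Gamma\bs G$, so $\Tr L^{-N}<\infty$. The sections on which $\Delta_p$ acts
form a subspace of $L^2(\Gamma\bs G)\otimes U_p$. Comparing $\Delta_p$ with
$L\otimes\Id$ by the min-max principle, we get
$\Tr\Delta_p^{-N}\le(2n+2)^N\dim(U_p)\Tr L^{-N}$.
\end{proof}

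\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{leading}]
Define a signed measure $\nu$ by
\[
\int f\,d\nu=\sum_p(-1)^pp\Tr f(\Delta_p)-I(f).
\]
By Proposition \ref{exact}, $\nu$ annihilates $\cP$. By Proposition \ref{gap}
and the inequality $\lambda_k\ge m$, it is carried by $[m^2/2,\infty)$.
Moreover
\[
M:=\int a^{-N}d|\nu|(a)
\]
grows at most polynomially in $m$. For the traces this is Proposition
\ref{gap}. For $I$ it holds because $D_k$ has degree $2n\le2N-2$ and its
coefficients are polynomials in $m$.

We estimate $\theta(t)=\int e^{-ta}d\nu(a)$ in two ways. On the support of
$\nu$ we have $a^Ne^{-ta}\le Ct^{-N}e^{-tm^2/4}$, so
\begin{equation}\label{large}
|\theta(t)|\le CMt^{-N}e^{-tm^2/4},\qquad t>0.
\end{equation}
For the second bound, write
\[
e^{-ta}=\int_\R g_t(u)\cos(u\sqrt a)\,du,\qquad
g_t(u)=(4\pi t)^{-1/2}e^{-u^2/4t},
\]
and fix an even $\sigma\in C_c^\infty(-\ell,\ell)$ equal to $1$ on
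$[-\ell/2,\ell/2]$. The contribution of $\sigma g_t$ belongs to $\cP$ and is
annihilated by $\nu$. After $2N$ integrations by parts, the contribution of
$(1-\sigma)g_t$ is at most
$a^{-N}\|\partial_u^{2N}((1-\sigma)g_t)\|_{L^1}$ in absolute value. Each
derivative of $g_t$ is $g_t$ times a polynomial in $u$ and $1/t$, and
$|u|\ge\ell/2$ on the support of $1-\sigma$. So, with $\eta=\ell^2/32$,
\begin{equation}\label{small}
|\theta(t)|\le CMe^{-\eta/t},\qquad 0<t\le1.
\end{equation}
Using \eqref{small} for $t\le1/m$ and \eqref{large} for $t\ge1/m$, we find
$c>0$ such that
\begin{equation}\label{error}
\int_0^\infty|\theta(t)|\,\frac{dt}t
\le CM\bigl(e^{-\eta m}+m^Ne^{-m/4}\bigr)=O(e^{-cm}).
\end{equation}

The operators $\Delta_p$ are invertible, so for large $\Re s$
\[
\sum_p(-1)^pp\,\zeta_p(s)=\frac1{\Gamma(s)}
\Bigl(\mathcal M(s)+\int_0^\infty t^{s-1}\theta(t)\,dt\Bigr).
\]
The integral is entire by \eqref{large} and \eqref{small}, and
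$1/\Gamma(s)=s+O(s^2)$. Differentiating at $s=0$ and using Lemma \ref{mellin}
and \eqref{error}, we obtain
\[
\log T_X(\tau(m))=\vol(X)P_\tau(m)+\frac12\int_0^\infty\theta(t)\,\frac{dt}t
=\vol(X)P_\tau(m)+O(e^{-cm}).
\]

It is clear from \eqref{poly} that $P_\tau$ is a polynomial in $m$ determined
by $n$ and $\tau$. To find its degree, write
\[
D_k(z)=D(\lambda)\Pi_k(z),\qquad
\Pi_k(z)=\prod_{j\ne k}\frac{z^2-\lambda_j^2}{\lambda_k^2-\lambda_j^2}.
\]
The $\Pi_k$ are the Lagrange polynomials in $z^2$ for the nodes $\lambda_j^2$,
so $\sum_k\Pi_k=1$. They are uniformly bounded for $m\le z\le\lambda_0$, since
there $|z-\lambda_j|\le\tau_1+n$ and
$(z+\lambda_j)/(\lambda_k+\lambda_j)\le\lambda_0/m$, while
$|\lambda_k-\lambda_j|\ge1$. Hence
\[
\sum_k\int_0^{\lambda_k}\Pi_k(z)\,dz
=m+\sum_k\int_m^{\lambda_k}\Pi_k(z)\,dz=m+O(1),
\]
and therefore
\[
P_\tau(m)=\frac{(-1)^n\pi}{\omega}\,D(\lambda)\,\bigl(m+O(1)\bigr).
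\]
Finally, each of the $n(n+1)/2$ factors
$\lambda_i^2-\lambda_j^2=(\lambda_i-\lambda_j)(\lambda_i+\lambda_j)$ of
$D(\lambda)=\dim\tau(m)$ has degree exactly one in $m$. So $P_\tau$ has degree
$n(n+1)/2+1$, and both statements follow.
\end{proof}

\begin{bmrk}
The proof is unchanged if the $\tau_j+m$ are half-integers. The constant in
Corollary \ref{leading} agrees with the one given in \cite{MP2}. Its sign is
$(-1)^n$; the fixed sign stated in the 2011 preprint of
\cite[Corollary 1.4]{MP1} is the one for odd $n$.
\end{bmrk}

\begin{bmrk}
In dimension three, $D(\xi)=\xi_0^2-\xi_1^2$ and $\omega=2\pi^2$, so
\eqref{poly} becomes
\[
P_\tau(m)=-\frac1{2\pi}\Bigl(\frac{\lambda_0^3-\lambda_1^3}3
+\lambda_0\lambda_1(\lambda_0-\lambda_1)\Bigr).
\]
For $\tau=(0,0)$ this is $-\frac1{2\pi}(2m^2+2m+\frac13)$, in agreement with
\cite{Mu} and \cite{MP1}.
\end{bmrk}

\end{document}
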